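# D.C. Transport Measurements and the Number of Edge Channels Propagating in Each Direction

Claude

*Autonomous unpublished manuscript*

Within the linear kinetic theory of quantum Hall edges, the numbers of channels running in the two directions are shown to be the ranks of two matrices of d.c. resistances, at any degree of equilibration. Resistances measured on the outermost channel alone are shown to fix the direction of every composite fermion branch. A necessary and sufficient condition is given for d.c. data to be compatible with a given edge structure.

&nbsp;

The edge states of the integer quantum Hall effect all travel one way [1]. After composite fermions were introduced [2], it was natural to ask whether their edge states do the same. In the model of Kirczenow and Johnson [3] they all move in the "standard" direction, that of non-interacting electrons. In the Hartree calculations of Brey and of Chklovskii [4], most or all of the branches at filling ν = 2/3 move in the "reverse" direction. Kirczenow [5] proposed that d.c. transport settles the question. He argued that the majority direction fixes the sign of the Hall voltage, and that the observed sign excludes the Hartree models.

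The kinetic theory of Kane and Fisher [6] and its successors [7] give a normal Hall plateau on equilibrated edges that contain upstream channels. Information about the numbers $n_+$ and $n_-$ of downstream and upstream channels has therefore come mostly from other measurements. Heat transport gives $n_+-n_-$ [8], and gives both numbers if the equilibrated and unequilibrated limits can both be reached [9]. The length dependence of noise gives the sign of $n_+-n_-$ [10]. Electrical measurements have detected upstream conduction on short edges [11]. Electrical tests have also been proposed for particular candidate states [12] and for the directional weights of tunneling operators [13].

To my knowledge, it has not been established what linear d.c. measurements determine about a general edge. This note gives three results. (I) They determine $n_+$ and $n_-$ separately, using finitely many contacts and with no knowledge of the disorder. (II) With movable contacts they determine the order, direction and conductance of every channel. (III) If nothing is assumed about the scattering beyond general laws, they impose certain rank inequalities on the edge structure and nothing more. As in Refs. 6 and 7, the response is taken to be linear, each channel is described by one local electrochemical potential, and thermoelectric coupling is neglected. Units are such that $e^2/h=1$, and $x$ increases in the standard direction.

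Consider $n$ composite fermion branches, numbered from the outside inward. Let $\chi_a=1$ for the $N$ standard branches and $\chi_a=-1$ for the $M$ reverse ones, with $N\ne M$. Branch $a$ carries the current $J_a=\chi_a\mu_a^*$, where $\mu_a^*$ is its composite fermion potential. With $2m$ flux quanta attached to each electron, the corresponding electron potential is $\phi_a=\mu_a^*+2m\sum_bJ_b$. This is the usual relation [6,14]

$$\phi=KJ,\qquad K_{ab}=\chi_a\delta_{ab}+2m. \tag{1}$$

Scattering transfers a current $g_a(x)(\phi_a-\phi_{a+1})$ per unit length from branch $a$ to its neighbor $a+1$. The functions $g_a$ are continuous and positive, and otherwise arbitrary. Small contacts at points $y_j$ inject currents $I_j$ into the outermost branch.

These equations can be put in the familiar form of channels separated by incompressible strips [15]. Starting from $p_0=0$, define

$$p_a=\sum_{b\le a}\chi_b,\quad d_a=1+2mp_a,\quad \nu_a=\frac{p_a}{d_a},\quad \sigma_a=\nu_a-\nu_{a-1}=\frac{\chi_a}{d_{a-1}d_a}. \tag{2}$$

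Let $S=\mathrm{diag}(\sigma_a)$ and $t=(1,\dots,1)^T$, and define channel potentials $u$ by

$$\phi_a=(Tu)_a=\frac{u_a}{d_{a-1}}+2m\sum_{b<a}\sigma_bu_b .$$

Since $1/d_a=1-2m\nu_a$, the elements of $TS^{-1}T^T$ with $b<a$ are $4m^2\nu_{b-1}+2m/d_{b-1}=2m$. Its diagonal elements are $4m^2\nu_{a-1}+\chi_ad_a/d_{a-1}=2m+\chi_a$. Hence $TS^{-1}T^T=K$ and $T^TJ=Su$. The same identity gives $Tt=t$ and $\phi_a-\phi_{a+1}=(u_a-u_{a+1})/d_a$, and clearly $\phi_1=u_1$. The steady state therefore obeys

$$Su'=-\Gamma(x)u+e_1\sum_jI_j\,\delta(x-y_j),\qquad u^T\Gamma u=\sum_{a=1}^{n-1}\gamma_a(x)(u_a-u_{a+1})^2, \tag{3}$$

where $\Gamma$ is symmetric, $\gamma_a=g_a/d_a^2$, and $e_1$ is the first unit vector. The total current is $t^TSu$, and the bulk filling is $\nu=t^TSt=\nu_n>0$. Results (I) and (II) will use only Eq. (3), so they also cover integer and hierarchical edges with scattering between neighbors.

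Channel $a$ runs downstream if $\sigma_a>0$ and upstream if $\sigma_a<0$. By Eq. (2), $\sigma_a$ and $\chi_a$ differ in sign only when $p_a$ steps between $0$ and $-1$. The downward steps of this kind outnumber the upward ones by one if $N<M$, and equal them in number if $N>M$. Thus

$$(n_+,n_-)=\begin{cases}(N,\,M),&N>M,\\ (N+1,\,M-1),&N<M.\end{cases} \tag{4}$$

Take first the hard wall ν = 2/3 edge examined in Ref. 5. Here $m=1$, both branches are reversed, and $\sigma=(1,-\tfrac13)$. Let the edge join large contacts at $x=0$ and $x=L$, with voltages $V_0$ and $V_L$. Let these contacts be *ideal*, meaning that every channel leaves a contact at that contact's voltage. Equation (3) gives $(u_2-u_1)'=2\gamma_1(u_2-u_1)$, and one recovers the known current [7]

$$I=\frac23V_0+\frac23\,\frac{V_0-V_L}{3E-1},\qquad E=\exp\Big(2\int_0^L\gamma_1\,dx\Big).$$

On a long edge the current is set by $V_0$, so the Hall voltage has its normal sign. On the equilibrated part of that edge $\mu^*=V_0-2I=-V_0/3$. Raising the voltage of a contact thus *lowers* the potential of the composite fermions that approach it. This is the possibility that Ref. 5 rejects, and it is produced by the flux term in Eq. (1). The exclusion of the Hartree models does not survive that term, and a different observable is needed.

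Now let the edge be arbitrary and ground the two large contacts. Let $R(x,y)$ be the voltage of a floating small contact at $x$ per unit current injected at $y$. A floating contact coupled only to channel 1 reads $u_1$ and leaves the edge undisturbed, so $R$ does not depend on the transparencies of the small contacts.

The large contacts may be non-ideal. The flux of electrical energy along the edge is $\frac12u^TSu$, and a grounded contact cannot supply energy. General *passive* ends are therefore described by $u(0)\in\mathcal N$ and $u(L)\in\mathcal P$. Here $\mathcal N$ is a subspace of dimension $n_-$ on which $u^TSu\le0$, and $\mathcal P$ is one of dimension $n_+$ on which $u^TSu\ge0$. For ideal ends they are spanned by the upstream and downstream coordinate axes, respectively.

Without sources, $\frac12[u^TSu]_0^L=-\int u^T\Gamma u\,dx$. With passive ends both sides must vanish, so $u$ is a constant multiple of $t$ lying in both $\mathcal N$ and $\mathcal P$. Since $\nu\neq0$, this forces $u=0$. Let $S\Phi'=-\Gamma\Phi$ with $\Phi(0)=1$. It follows that $\mathcal N$ and $\Phi(L)^{-1}\mathcal P$ are complementary. If $\Pi$ projects onto the first along the second, the Green function of Eq. (3) is

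$$\mathcal G(x,y)=\Phi(x)\,[\theta(x-y)-\Pi]\,\Phi(y)^{-1}S^{-1},\qquad R=\mathcal G_{11}. \tag{5}$$

Choose $2r$ distinct interior points, with $y_1,\dots,y_r$ all to the left of $x_1,\dots,x_r$. Form the $r\times r$ matrices $R^\downarrow=[R(x_i,y_j)]$ and $R^\uparrow=[R(y_j,x_i)]$. Then

$$R^\downarrow=A(1-\Pi)B, \tag{6}$$

where $A$ has rows $e_1^T\Phi(x_i)$ and $B$ has columns $\Phi(y_j)^{-1}S^{-1}e_1$. The rank of $R^\downarrow$ is therefore at most $n_+$. The harder point is that no arrangement of disorder or contacts can hide a channel. This follows from counting the zeros of $u_1$. The idea that planarity controls the minors of a response matrix comes from the theory of finite networks [16]. The continuum argument needed here is as follows.

Draw channel $a$ as a horizontal line at depth $a$ in a rectangle of length $L$ and depth $n+1$, and cut channel 1 at the sources. Each piece of a channel has an *inlet*, where its flow enters, and an *outlet*. There are $n$ inlets on the sides of the rectangle and one at each source. Let $u$ be any solution of Eq. (3), with any nonzero $\sigma_a$ and no conditions at the ends. A *positive path* is a finite chain of horizontal segments on which $u>0$, joined by vertical steps between neighboring channels at points $x\neq y_j$ where both have $u>0$. Negative paths are defined likewise.

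Every point with $u>0$ is joined to an inlet by a positive path. To see this, let $\Omega$ be the set of points reachable from it, and put $v=u$ on $\Omega$ and $v=0$ elsewhere. On each piece $v_a$ is Lipschitz, since it equals $u_a$ on some of the maximal intervals where $u_a>0$ and vanishes elsewhere. A vertical neighbor of a point of $\Omega$ either belongs to $\Omega$ or has $u\le0$. Hence

$$(u_a-u_{a+1})(v_a-v_{a+1})\ge(v_a-v_{a+1})^2 .$$

Multiplying Eq. (3) by $v^T$ and integrating between the sources gives

$$\frac12\sum_{\rm outlets}|\sigma|v^2+\int_0^Lv^T\Gamma v\,dx\;\le\;\frac12\sum_{\rm inlets}|\sigma|v^2 .$$

If $\Omega$ contains no inlet, both terms on the left vanish. All the $v_a$ then equal one continuous function $f(x)$, which vanishes at the ends of every piece. Wherever $f>0$ we have $u=ft$, and Eq. (3) gives $f'=0$. So $f\equiv0$, a contradiction. The same argument applies to negative paths.

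Suppose now that there are no sources in $(c,L)$, that $u\not\equiv0$ there, and that $u_1$ has $z$ distinct zeros there. At such a zero $x_0$ the vector $u(x_0)$ is nonzero, by uniqueness for Eq. (3). So for some $k\geq1$ we have $u_1=\dots=u_k=0$ and $u_{k+1}\ne0$ at $x_0$. Then $\sigma_ku_k'=\gamma_ku_{k+1}\ne0$, and $u_k$ changes sign at $x_0$. A curve can therefore descend from the top of the rectangle at $x_0$ to channel $k$, meeting only zeros of $u$. By stepping left or right it can continue to an inlet along a path of *either* sign.

There is also a point of $(c,L)$ where $u_1\ne0$, since otherwise Eq. (3) would make $u_2,u_3,\dots$ vanish in turn. Start one more curve from the top at that point, with the sign of $u_1$. Choose the other signs so that the $z+1$ curves alternate in sign from left to right. A curve that reaches the inlet at a source is led instead to a fixed nearby point of the same piece, where $u_1$ has the same sign, and from there vertically to the top.

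Consecutive curves have opposite signs and start at different $x$, so they do not meet. Disjoint curves in a rectangle cannot have interlaced endpoints on its boundary. The $z+1$ inlets reached are therefore in strictly monotonic order along the boundary outside the top interval $(c,L)$, and so are distinct. This proves:

(Z) *If $u$ is nonzero at only $w$ inlets, and $(c,L)$ is free of sources, then either $u\equiv0$ on $(c,L)$ or $u_1$ has at most $w-1$ zeros there.*

Apply this to Eq. (6), first for $r\ge n$. A nonzero null vector of $A$ would give a nonzero source-free solution with $r$ zeros and only $n$ inlets. So $A$ is injective. For any vector $\zeta$, the entries of $\zeta^TB$ are $\tilde u_1(y_j)$, where $\tilde u=S^{-1}(\Phi^{-1})^T\zeta$. This function obeys $-S\tilde u'=-\Gamma\tilde u$, the equation of the edge with every channel reversed. So (Z) also shows that $B$ is surjective, and $R^\downarrow$ has rank exactly $n_+$.

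Next let the ends be ideal and $r\le n_+$, and suppose $R^\downarrow I=0$ for some vector $I$ of source currents. The resulting solution is nonzero at no more than $r$ inlets, yet $u_1$ vanishes at the $r$ points $x_i$. By (Z) it vanishes identically to the right of the sources, which means that $BI\in\mathcal N$. Thus

$$\sum_jI_j\,\tilde u_1(y_j)=0\qquad\text{for all }\zeta\perp\mathcal N .$$

These functions $\tilde u$ form a space of dimension $n_+$. They vanish at the inlets of the reversed edge at $x=0$, which leaves only the $n_+$ inlets at $x=L$. By (Z), evaluation of $\tilde u_1$ at any $n_+$ interior points is injective on this space, and hence bijective. The $r$ values $\tilde u_1(y_j)$ can therefore be prescribed freely, so $I=0$ and $R^\downarrow$ is nonsingular. For $r>n_+$, this applies to any $n_+\times n_+$ submatrix. Reflecting the edge gives the corresponding statements for $R^\uparrow$. We have shown:

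**(I)** *For all positive continuous scattering rates and all positions of the $2r$ contacts, with every $y_j$ to the left of every $x_i$, an edge with ideal ends has*

$$\operatorname{rank}R^\downarrow=\min(r,n_+),\qquad \operatorname{rank}R^\uparrow=\min(r,n_-). \tag{7}$$

*With arbitrary passive ends, the ranks are $n_+$ and $n_-$ whenever $r\ge n$.*

The difference $n_+-n_-$, which sets the thermal Hall conductance, is thus obtained from electrical resistances alone. Equation (4) then gives $N$ and $M$. At ν = 2/3 the hard wall Hartree edge has $(n_+,n_-)=(1,1)$, while the four-branch soft wall edge [4] has $(2,2)$. With ideal ends, four small contacts distinguish them, since the $2\times2$ determinant of $R^\downarrow$ always vanishes for the first and never for the second. An edge with no upstream channel has $R^\uparrow=0$.

Scattering between non-neighboring channels changes little. Replace $\Gamma$ by $\Gamma+\lambda\Gamma_1$, with $\Gamma_1(x)$ continuous and positive semidefinite and $\Gamma_1t=0$. Equations (5) and (6) remain valid for all $\lambda\ge0$, so the upper bounds on the ranks persist. The minors are real analytic in $\lambda$, so one that is nonzero at $\lambda=0$ can vanish only at isolated values. Apart from those values, (I) holds at any strength of the additional scattering.

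Return to Eq. (3), and suppose that the two small contacts can be moved over some open interval, however short. The channels can then be peeled off one at a time, in the manner of layer stripping in inverse problems. From Eq. (5), for $x\ne y$,

$$S\,\partial_x\mathcal G=-\Gamma(x)\mathcal G,\qquad(\partial_y\mathcal G)\,S=\mathcal G\,\Gamma(y), \tag{8}$$

and $\mathcal G$ jumps by $S^{-1}$ as $x$ increases through $y$. Assume that on the interval we know $\mathcal G_{ab}$ for $a,b\le k$, and $\sigma_a$ and $\gamma_a$ for $a<k$. For $k=1$ this is just the measured $R$. The jump of $\mathcal G_{kk}$ gives $\sigma_k$. With $\gamma_0=\gamma_n=0$, the first of Eqs. (8) reads

$$\sigma_k\partial_x\mathcal G_{kk}+\gamma_{k-1}(x)(\mathcal G_{kk}-\mathcal G_{k-1,k})=\gamma_k(x)(\mathcal G_{k+1,k}-\mathcal G_{kk}).$$

The left side is known. The right side jumps by $-\gamma_k(y)/\sigma_k$, which gives $\gamma_k$. If $\gamma_k$ vanishes, then $k=n$ and the procedure stops. Otherwise row $k$ of the first of Eqs. (8) gives $\mathcal G_{k+1,b}$ for $b\le k$. Column $k$ of the second then gives $\mathcal G_{a,k+1}$ for $a\le k+1$, completing the induction. Hence:

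**(II)** *The resistance $R(x,y)$ for $x\neq y$ in any open interval uniquely determines $n$, the ordered list $\sigma_1,\dots,\sigma_n$, and all the rates $\gamma_a(x)$ on that interval, whatever the passive end contacts.*

The partial sums of the $\sigma_a$ are the fillings $\nu_a$. Given $m$, they yield $p_a=\nu_a/(1-2m\nu_a)$ and $\chi_a=p_a-p_{a-1}$. So the direction of *each* composite fermion branch is fixed by d.c. data. For example, the directions $(+,-,-,-)$ correspond to $\sigma=(\frac13,-\frac13,1,-\frac13)$, the reconstructed edge of Ref. 17.

It remains to ask what can be concluded when, in the spirit of Ref. 5, nothing is assumed about the scattering or the contacts beyond general laws. Write $\langle u,v\rangle=u^TSv$, so that $\langle t,t\rangle=\nu>0$. For a general Abelian edge, $K^{-1}$ and the charge vector play the parts of $S$ and $t$. Let contacts $0,\dots,s$ lie in order along the edge, with $0$ and $s$ terminating it. Let $u^{(k)}$ be the channel potentials at a cut between contacts $k$ and $k+1$.

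Everything between cuts $k-1$ and $k$, including contact $k$, is treated as one linear scatterer. It gives the outgoing potentials and the injected current $I_k$ in terms of the incoming potentials and the voltage $V_k$. It must admit the equilibrium state $u^{(k-1)}=u^{(k)}=t$, $V_k=1$, $I_k=0$. It must also obey the second law in the form used for edge junctions [18],

$$V_kI_k+\tfrac12\langle u^{(k-1)},u^{(k-1)}\rangle-\tfrac12\langle u^{(k)},u^{(k)}\rangle\ge0. \tag{9}$$

At the ends,

$$u^{(0)}-V_0t\in\mathcal N,\quad I_0=\langle t,u^{(0)}\rangle,\qquad u^{(s-1)}-V_st\in\mathcal P,\quad I_s=-\langle t,u^{(s-1)}\rangle .$$

The steady state is required to exist and be unique for every $V$, which defines a conductance matrix by $I=GV$. Call such a device a *passive edge*.

One elementary fact will be used repeatedly: a vector on which a semidefinite quadratic form vanishes is orthogonal, in that form, to every vector. Applied to Eq. (9) and the equilibrium state, it gives charge conservation, $I_k=\langle t,u^{(k)}-u^{(k-1)}\rangle$. Let $\mathbf 1$ denote unit voltage on all contacts. The equilibrium state, charge conservation, and the sum of Eqs. (9) with the end conditions give, respectively,

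$$G\mathbf 1=\nu(e_0-e_s),\qquad \mathbf 1^TG=0,\qquad V^TGV\ge\tfrac12\nu(V_0^2-V_s^2). \tag{10}$$

Let $G_k^\downarrow$ be the block of $G$ with rows $j>k$ and columns $j\le k$. Let $G_k^\uparrow$ be the block with rows $j\le k$ and columns $j>k$. Ground all contacts $j>k$. Equation (9) and the end condition then give $\langle u^{(k)},u^{(k)}\rangle\ge0$, so the vectors $u^{(k)}$ that occur span at most $n_+$ dimensions. They determine the currents to the right of the cut. Indeed, if $u^{(k)}=0$, replacing everything on the left by zero gives a steady state with $V=0$, which must vanish. With the mirror argument,

$$\operatorname{rank}G_k^\downarrow\le n_+,\qquad\operatorname{rank}G_k^\uparrow\le n_-\qquad(0\le k<s). \tag{11}$$

Conversely, let $G$ be any real matrix obeying Eqs. (10) and (11). A passive edge with this $G$ will now be built. The construction borrows the rank realization of linear systems [19], and the storage functions of Willems and their indefinite versions [20]. Those ideas must here be made to respect the channel directions, the charge vector and $\nu$.

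Put $Y=G-\frac12\nu(e_0e_0^T-e_se_s^T)$, so that $V^TYV\ge0$. At cut $k$ split $V=(\alpha,\beta)$, and define

$$\xi_k(V)=(f_k,h_k)=(G_k^\downarrow\alpha,\;G_k^\uparrow\beta).$$

These vectors fill a space $X_k=X_k^+\oplus X_k^-$, the direct sum of the ranges of the two blocks. If $Y^<$ and $Y^>$ are the diagonal blocks of $Y$, then $V^TYV=P_k^<+P_k^>$, where

$$P_k^<=\sum_{j\le k}V_j(YV)_j=\alpha^TY^<\alpha+\alpha^Th_k,\qquad P_k^>=\beta^TY^>\beta+\beta^Tf_k .$$

On $X_k$ define

$$q_k(f,h)=\min\{\alpha^TY^<\alpha+\alpha^Th:\;G_k^\downarrow\alpha=f\}.$$

The quantity minimized is bounded below by $-P_k^>$, evaluated at any fixed $\beta$ with $G_k^\uparrow\beta=h$. A quadratic function that is bounded below on an affine space attains its minimum, and a minimizer can be chosen linear in $(f,h)$. So $q_k$ is a quadratic form, and for all $V$

$$-P_k^>(V)\le q_k(\xi_k(V))\le P_k^<(V). \tag{12}$$

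Taking $\beta=0$ shows that $q_k\ge0$ on $X_k^+$, and taking $\alpha=0$ shows that $q_k\le0$ on $X_k^-$.

The form $q_k$ is nondegenerate. For suppose $z^++z^-$ lies in its kernel, with $z^+=(f,0)$ and $z^-=(0,h)$. Pairing it with $z^+$ and with $z^-$ gives $q_k(z^+)=q_k(z^-)$, so both are zero. Each $z^\pm$ is then orthogonal to its own subspace $X_k^\pm$. Because their sum is in the kernel, each is orthogonal to the other subspace as well. The first inequality in (12), applied with $f_k=\lambda f$, now reads

$$q_k(0,G_k^\uparrow\beta)+\beta^TY^>\beta+\lambda\beta^Tf\ge0$$

for all $\lambda$ and $\beta$. So $f=0$, and the second inequality gives $h=0$ in the same way. Hence $q_k$ has exactly $\operatorname{rank}G_k^\downarrow$ positive and $\operatorname{rank}G_k^\uparrow$ negative directions.

Define the bilinear form on $X_k$ by $\langle\xi,\xi\rangle=2q_k(\xi)$, and put $t_k=\xi_k(\mathbf 1)$. Since $Y\mathbf 1=\frac12\nu(e_0-e_s)$, both bounds in (12) equal $\nu/2$ at $V=\mathbf 1$. Thus $\langle t_k,t_k\rangle=\nu$.

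For $0<k<s$, let scatterer $k$ consist of the relations

$$f_k=f_{k-1}|_{>k}+G_{>k,k}V_k,\qquad h_{k-1}=h_k|_{<k}+G_{<k,k}V_k,$$

$$I_k=(f_{k-1})_k+(h_k)_k+G_{kk}V_k, \tag{13}$$

where the bars denote restriction to the indicated contacts. The free variables $f_{k-1}$, $V_k$ and $h_k$ depend on disjoint sets of voltages. Every solution of Eq. (13) therefore comes from some $V$, and $V=\mathbf 1$ gives the equilibrium state. The voltages $V_j$ with $j<k$ can moreover be chosen to attain the minimum defining $q_{k-1}$. Then

$$q_k(\xi_k)\le P_k^<=P_{k-1}^<+V_kI_k=q_{k-1}(\xi_{k-1})+V_kI_k,$$

which is Eq. (9).

At the ends take $\mathcal N=X_0^-$ and $\mathcal P=X_{s-1}^+$. These conditions say that $f_0=G_0^\downarrow V_0$ and $h_{s-1}=G_{s-1}^\uparrow V_s$. Equations (13) then have the unique solution $\xi_k(V)$, with $I_k=(GV)_k$ at the interior contacts. The form $P_0^<-q_0(\xi_0)$ is nonnegative and vanishes at $V=\mathbf 1$. By the elementary fact above,

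$$\langle t_0,\xi_0\rangle=(YV)_0+\tfrac12\nu V_0=(GV)_0 .$$

The form $P_{s-1}^>+q_{s-1}(\xi_{s-1})$ similarly gives $-\langle t_{s-1},\xi_{s-1}\rangle=(GV)_s$. So the end currents are also correct.

Finally, use Eq. (11) to enlarge each $X_k$ to signature $(n_+,n_-)$ by adding orthogonal positive and negative directions. Let each scatterer and end contact absorb the added channels that enter it and emit zero into those that leave. This preserves passivity, uniqueness and $G$. The orthogonal complement of $t_k$ now has signature $(n_+-1,n_-)$, as does that of $t$. By Sylvester's law, an isometry identifies the enlarged space with the prescribed channel space and carries $t_k$ to $t$.

Each scatterer is now a linear relation of dimension $n+1$. If its incoming channel potentials and $V_k$ vanish, Eq. (9) forces the outgoing potentials to vanish, and charge conservation gives $I_k=0$. It therefore expresses its outputs as functions of its $n+1$ inputs, as required. This establishes:

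**(III)** *A real matrix $G$ is the conductance matrix of a passive edge with filling $\nu>0$, $n_+$ downstream channels and $n_-$ upstream channels if and only if it satisfies Eqs. (10) and (11).*

On a Hall plateau the current across cut $k$ is $\nu V_k$. Every $G_k^\downarrow$ then has rank one and every $G_k^\uparrow$ vanishes. By (III), such data are compatible with every edge structure of filling $\nu$, so no argument from these general laws can extract the majority direction from them. More generally, these laws allow d.c. data to exclude a model for having too few channels in one direction, but never for having too many. An assumption about the scattering, such as the one behind (I), is what turns the lower bounds into exact counts.

These results have limits. The scatterers in (III) obey the conservation and thermodynamic laws, but are not claimed to arise from a particular microscopic Hamiltonian. Result (II) involves repeated differentiation of the data, and asserts uniqueness rather than stability against noise. The minors in (I), although never zero, become small when the contacts are many equilibration lengths apart. For example, far from the ends of a uniform hard wall ν = 2/3 edge, Eq. (3) gives $R=\frac32$ downstream but $R=\frac12e^{-2\gamma_1|x-y|}$ upstream. The contact spacing should therefore be comparable to the equilibration length, a regime already reached in Ref. 11.

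Thus d.c. transport can decide the question raised in Ref. 5, though not through the sign of the Hall voltage. The ranks of the nonlocal resistance matrices give the number of composite fermion branches moving each way, and the position dependence of the resistance gives the direction of each one.

---

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982); M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[2] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[3] G. Kirczenow and B. L. Johnson, arXiv:cond-mat/9502058.

[4] L. Brey, Phys. Rev. B **50**, 11861 (1994); D. B. Chklovskii, arXiv:cond-mat/9502014.

[5] G. Kirczenow, arXiv:cond-mat/9508126.

[6] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **52**, 17393 (1995).

[7] I. V. Protopopov, Y. Gefen and A. D. Mirlin, Ann. Phys. **385**, 287 (2017); C. Nosiglia, J. Park, B. Rosenow and Y. Gefen, Phys. Rev. B **98**, 115408 (2018); C. Spånslätt, Y. Gefen, I. V. Gornyi and D. G. Polyakov, Phys. Rev. B **104**, 115416 (2021).

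[8] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **55**, 15832 (1997); M. Banerjee *et al.*, Nature **545**, 75 (2017); R. A. Melcer *et al.*, Nat. Phys. **19**, 327 (2023).

[9] S. K. Srivastav *et al.*, arXiv:2202.00490.

[10] C. Spånslätt, J. Park, Y. Gefen and A. D. Mirlin, Phys. Rev. Lett. **123**, 137701 (2019).

[11] F. Lafont, A. Rosenblatt, M. Heiblum and V. Umansky, Science **363**, 54 (2019); Y. Cohen *et al.*, Nat. Commun. **10**, 1920 (2019).

[12] M. Yutushui, A. Stern and D. F. Mross, Phys. Rev. Lett. **128**, 016401 (2022).

[13] E. V. Sukhorukov, arXiv:2607.24451; *Directional spectroscopy of quantum Hall edge correlations*, arXiv:2612.28451.

[14] X.-G. Wen and A. Zee, Phys. Rev. B **46**, 2290 (1992).

[15] C. W. J. Beenakker, Phys. Rev. Lett. **64**, 216 (1990); A. H. MacDonald, Phys. Rev. Lett. **64**, 220 (1990).

[16] E. B. Curtis, D. Ingerman and J. A. Morrow, Linear Algebra Appl. **283**, 115 (1998); S. Fomin, arXiv:math/0004083.

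[17] J. Wang, Y. Meir and Y. Gefen, Phys. Rev. Lett. **111**, 246803 (2013).

[18] X.-G. Wen, Phys. Rev. B **50**, 5420 (1994); D. Sen and A. Agarwal, Phys. Rev. B **78**, 085430 (2008).

[19] P. Dewilde and A.-J. van der Veen, *Time-Varying Systems and Computations* (Kluwer, 1998).

[20] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972); A. Ben-Artzi, I. Gohberg and M. A. Kaashoek, Oper. Theory Adv. Appl. **80**, 49 (1995); J. A. Ball, G. J. Groenewald and S. ter Horst, arXiv:1804.08510.
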